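# Minimal inversion complete sets and a Helly theorem for Borel subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Malvenuto, Möseneder Frajria, Orsina and Papi that the largest minimal inversion complete sets in $E_6,E_7,E_8$ have $16,27,36$ elements. We also show that the answer for $H_4$ is $8$, which completes the solution for all finite reflection groups. We then explain the link with abelian ideals in every Lie type: on the whole flag variety, the answer is always Malcev's maximal dimension of an abelian subalgebra. This gives sharp Helly theorems for Borel subalgebras. Finally, we settle Panyushev's two conjectures on essential roots.

## 1. Introduction

Let $W$ be a finite reflection group of rank $r$, with roots $\Delta$ and positive roots $\Delta^+$. Put $N(w)=\{\gamma\in\Delta^+:w\gamma<0\}$. A set $F\subset W$ is a *minimal inversion complete set* (MICS) if the sets $N(w)$, $w\in F$, cover $\Delta^+$ and none can be omitted. Let $MC(W)$ be the largest size of a MICS. A root is *essential* for $F$ if it is covered exactly once. We write $\mathrm{Ess}(F)$ for the set of essential roots, and call $|\mathrm{Ess}(F)|-|F|$ the *defect* of $F$.

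Let $\mathfrak g$ be a complex simple Lie algebra with Borel subalgebra $\mathfrak b=\mathfrak t\oplus\mathfrak n$, root vectors $e_\gamma$ and highest root $\theta$. We number simple roots as in Bourbaki. A set of positive roots is *abelian* if no sum of two of its members is a root. We identify abelian ideals of $\mathfrak b$ with their sets of roots.

Let $a=a(\mathfrak g)$ be the largest dimension of an abelian subalgebra of $\mathfrak n$. By Borel's fixed point theorem it is attained by an abelian ideal. Malcev [M] computed it (see also [PS, §2.2]):

| $A_n$ | $B_3$ | $B_n\ (n\ge4)$ | $C_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|
| $\lfloor (n+1)^2/4\rfloor$ | $5$ | $\binom n2+1$ | $\binom{n+1}2$ | $\binom n2$ | $16$ | $27$ | $36$ | $9$ | $3$ |

### Previous results

Balandraud, Queyranne and Tardella [BQT] found $MC(A_n)$ and described the extremal sets. Malvenuto, Möseneder Frajria, Orsina and Papi [MMOP] computed $MC$ case by case for types $A$, $B$, $D$, $H_3$ and the dihedral groups, and by computer for $F_4$. They proved the lower bounds $16,27,36,8$ for $E_6,E_7,E_8,H_4$, and conjectured equality in type $E$. They also sought an explanation of the agreement with Malcev's numbers, an agreement that fails in types $B_3$, $C_n$, $F_4$ and $G_2$.

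In the simply laced case, Panyushev [P] attached a MICS $F_\alpha$ of size $|I(\alpha)|$ to each maximal abelian ideal $I(\alpha)$. He computed its essential roots in two families of cases and made two conjectures about the others.

### New results

Call $S\subset\Delta^+$ *free* if no root $\gamma$ lies in the convex cone spanned by $S\setminus\{\gamma\}$.

**Theorem A.** *For every finite reflection group, $MC(W)$ is the largest size of a free set. If $\mathfrak g$ is simply laced, then $MC(W)=a(\mathfrak g)$. In particular,*
$$MC(E_6)=16,\qquad MC(E_7)=27,\qquad MC(E_8)=36.$$
*Moreover, $MC(H_4)=8$.*

**Theorem B.** *Let $\mathfrak g$ be simply laced of rank at least $5$, and let $F$ be a MICS of maximum size. Then $\mathrm{Ess}(F)$ is an abelian set of exactly $a$ roots. Outside type $E_8$ it is an abelian ideal. The number of such $F$ is $2\,(2(n-2)!)^{\binom n2}$ for $D_n$, $2\cdot120^{16}$ for $E_6$, and $1920^{27}$ for $E_7$.*

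Now pass from $W$ to the flag variety. Call a family of Borel subalgebras, with nilradicals $\mathfrak n_i$, *complete* if $\mathfrak n\cap\bigcap_i\mathfrak n_i=0$. The roots of $\mathfrak n\cap w^{-1}\mathfrak n$ are $\Delta^+\setminus N(w)$. So a MICS is exactly a minimal complete family of Borel subalgebras containing $\mathfrak t$. Dropping the restriction to $\mathfrak t$ removes all the discrepancies with Malcev's numbers.

**Theorem C.** *Let $\mathfrak g$ be any complex simple Lie algebra, of rank $r$.*

1. *The largest minimal complete family has exactly $a$ members. Each maximal abelian ideal $\mathfrak a$ determines a Schubert cell that contains minimal complete families, all of size $\dim\mathfrak a$.*
2. *Let $\mathfrak g\ne\mathfrak{sl}_2,\mathfrak{sl}_3$. If any $a$ or fewer members of a family of Borel subalgebras share a nonzero nilpotent element, then all members do. The number $a$ is optimal.*
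3. *Let $\mathfrak g\ne\mathfrak{sl}_2,\mathfrak{sl}_3$. If any $a+r$ or fewer members share a nonzero element, then all members do. The number $a+r$ is optimal if $\mathfrak g$ is simply laced.*

For example, for $n\ge4$ the largest minimal set of complete flags in $\mathbb C^n$ with trivial common stabilizer in $PGL_n$ has $\lfloor n^2/4\rfloor+n-1$ members. For the different property of sharing a maximal torus, it suffices to test three Borel subgroups at a time [T].

For the last result let $\Delta$ have type $D$ or $E$ and Coxeter number $h$. Put $\mathcal H=\{\gamma:(\gamma,\theta)>0\}$, and let $\hat\alpha$ be the unique simple root in $\mathcal H$. Conjecture 5.1 of [P] asserts that $\mathrm{Ess}(F_\alpha)\subset I(\alpha)\cup\mathcal H$. Conjecture 5.2 asserts that the defect of $F_\alpha$ is at most $h-2$, with equality exactly for $\hat\alpha$, and that it vanishes exactly at the end nodes other than $\hat\alpha$.

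**Theorem D.** *Conjecture 5.2 of [P] is true. The defects of $F_{\alpha_1},\dots,F_{\alpha_r}$ are:*

- $D_n$: $2n-4$ *for* $\alpha_2$; $2(n-k-1)$ *for* $\alpha_k$ *with* $3\le k\le n-2$; *and* $0$ *otherwise.*
- $E_6$: $0,10,2,4,2,0$.
- $E_7$: $16,0,8,4,4,3,0$.
- $E_8$: $0,0,2,3,6,10,16,28$.

*Conjecture 5.1 of [P] fails exactly for $(E_6,\alpha_3)$, $(E_6,\alpha_5)$, $(E_7,\alpha_5)$, $(E_7,\alpha_6)$ and $(E_8,\alpha_3)$.*

The upper bounds come from tightening a family as far as possible before examining its essential elements. This device is classical in discrete Helly theory [D, H]. The first sentence of Theorem A is a root-system form of Hoffman's description of Helly numbers by empty polytopes. Lemma 5.1 carries the device over to nilpotent Lie algebras. No computer calculation is used.

## 2. Free sets of roots

**Lemma 2.1.** *Let $\{w_1,\dots,w_m\}$ be a MICS. There are a MICS $\{v_1,\dots,v_m\}$ with $N(v_i)\subset N(w_i)$ and a free set $\{\beta_1,\dots,\beta_m\}$ such that*
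$$-v_i\beta_i\text{ is a simple root},\qquad v_j\beta_i>0\quad(j\ne i).\tag{1}$$

*Proof.* Consider all tuples $(v_i)$ with $N(v_i)\subset N(w_i)$ and $\bigcup N(v_i)=\Delta^+$, and choose one of least total length. No $v_i$ can be omitted, because no $w_i$ can. In particular $v_i\ne1$.

Choose a simple root $\delta_i$ with $\beta_i:=-v_i^{-1}\delta_i>0$. Then $N(s_{\delta_i}v_i)=N(v_i)\setminus\{\beta_i\}$. By minimality of the total length, no other $N(v_j)$ contains $\beta_i$. This proves (1).

Suppose that $\gamma=\sum c_j\beta_j$ is a root, with all $c_j\ge0$. Then $\gamma\in N(v_i)$ for some $i$, and
$$v_i\gamma=-c_i\delta_i+\sum_{j\ne i}c_j\,v_i\beta_j .$$
Each $v_i\beta_j$ in the sum is a positive root different from $\delta_i$. If some $c_j$ with $j\ne i$ were positive, the negative root $v_i\gamma$ would have a positive coefficient at a simple root other than $\delta_i$. So the expression is just $\gamma=\beta_i$, and the set is free. ∎

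Since free sets are strongly abelian in the sense of [MMOP], this also proves the speculation in [MMOP, §9].

Conversely, let $S$ be free and let $\gamma\in\Delta^+$. By Farkas' lemma some linear form is negative on $\gamma$ and nonnegative on $S\setminus\{\gamma\}$. Add a small generic form that is positive on $\Delta^+$. The result defines a chamber, hence an element $w_\gamma$ with $\gamma\in N(w_\gamma)$ and $N(w_\gamma)\cap S\subset\{\gamma\}$. The sets $N(w_\gamma)$ cover $\Delta^+$, and a minimal subcover must contain $w_\beta$ for every $\beta\in S$. Thus $MC(W)\ge|S|$. This proves the first assertion of Theorem A.

Free sets are abelian, so **$MC(W)\le a(\mathfrak g)$ for every Weyl group.**

The reverse inequality in the simply laced case is known [MMOP, P]. We give a short construction that we need later. By Peterson's theorem [K, CP], for every abelian ideal $I$ there is a vector $z$ with
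$$1<(\beta,z)<2\quad(\beta\in I),\qquad 0<(\beta,z)<1\quad(\beta\in\Delta^+\setminus I).$$
Let $\gamma\in I$ be long. The vector $z-\gamma^\vee$ is regular, and $(\beta,\gamma^\vee)\le1$ for all roots $\beta\neq\gamma$. So its chamber gives an element $t_\gamma\in W$ with
$$N(t_\gamma)\cap I=\{\gamma\}.\tag{2}$$

A maximal abelian ideal is its own centralizer in $\mathfrak n$. Otherwise Lie's theorem, applied to the centralizer modulo the ideal, would give a larger abelian ideal.

**Lemma 2.2.** *Let $I$ be a maximal abelian ideal. Any family $(w_\gamma)_{\gamma\in I}$ with $N(w_\gamma)\cap I=\{\gamma\}$ is a MICS.*

*Proof.* Let $\mu\in\Delta^+\setminus I$. As $I$ is self-centralizing, $\mu=\gamma-\nu$ for some $\gamma,\nu\in I$. Then $w_\gamma\mu=w_\gamma\gamma-w_\gamma\nu<0$. Minimality is clear. ∎

In the simply laced case, (2) and Lemma 2.2 give $MC(W)\ge a$. Hence $MC(W)=a$.

*Remark.* Lemma 2.1 also removes the computer from the proof that $MC(F_4)\le6$. Two roots of equal length in a free set must make an angle of $60^\circ$, since otherwise their sum or half-sum is a root. Four such roots would generate $A_4$ inside $D_4$, which is impossible. So a free set has at most three roots of each length.

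## 3. Type $H_4$

Since $MC(H_4)\ge8$ by [MMOP], it remains to show that a free set $S$ has at most $8$ elements.

Put $\varphi=(1+\sqrt5)/2$ and $\sigma=\varphi-1=\varphi^{-1}$. The roots are the permutations of $(\pm2,0,0,0)$, the vectors $(\pm1,\pm1,\pm1,\pm1)$, and the even permutations of $(\pm\varphi,\pm1,\pm\sigma,0)$. Two roots at an angle of $72^\circ$, $108^\circ$, $120^\circ$ or $144^\circ$ have another root between them. Hence
$$(x,y)\in\{0,2,2\varphi\}\quad\text{for distinct }x,y\in S.\tag{3}$$

**Case 1: $S$ contains no orthogonal pair.** Half the Gram matrix of $S$ is $G=\mathbf 1+J+\sigma M$. Here $\mathbf 1$ is the identity, $J$ is the all-ones matrix and $M$ is a $0/1$ matrix. Both $G$ and its Galois conjugate $G'=\mathbf 1+J-\varphi M$ have rank at most $4$. The matrix $\varphi G+\sigma G'=\sqrt5\,(\mathbf 1+J)$ is invertible, so $|S|\le8$.

**Case 2: $S$ contains an orthogonal pair $u,v$.** The stabilizer of a root is $W(H_3)$, which is transitive on the roots orthogonal to it. The cone condition is $W$-invariant, so we may assume $u=(2,0,0,0)$ and $v=(0,2,0,0)$. Put
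$$P_\pm=(\varphi,1,\pm\sigma,0),\qquad P'_\pm=(1,\varphi,0,\pm\sigma).$$
No member of $S$ is orthogonal to both $u$ and $v$, since the cone of the three would contain one of these four roots. By (3), every element of $Q=S\setminus\{u,v,P_\pm,P'_\pm\}$ has one of five types:
$$A:(\varphi,0,\pm1,\pm\sigma),\qquad A':(0,\varphi,\pm\sigma,\pm1),\qquad C:(1,1,\pm1,\pm1),$$
$$B:(1,0,\pm\sigma,\pm\varphi),\qquad B':(0,1,\pm\varphi,\pm\sigma).$$
Call the pair of signs of $(x_3,x_4)$ the *quadrant* of $x$. The coordinate permutation $(12)(34)$ exchanges primed and unprimed letters. If $|Q|\le2$ we are done, so assume $|Q|\ge3$.

Suppose that $x,y\in Q$ have the same third sign $s$ and opposite fourth signs. Put $z=x/|x_4|+y/|y_4|$, so that $z_4=0$. All five types satisfy $x_1\le\varphi^2|x_3|$. For the types $A,A',B,B',C$, the quantity $(\varphi|x_3|-x_2)/|x_4|$ equals
$$\varphi^2,\quad-\sigma,\quad\sigma,\quad\varphi^2,\quad\sigma .$$
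So unless $x$ and $y$ both have type $A'$, we get $z_1\le\varphi^2|z_3|$ and $z_2\le\varphi|z_3|$. Then $P_s-\sigma z/|z_3|$ is a nonnegative combination of $u$ and $v$, contradicting freeness. Thus $x$ and $y$ have type $A'$. Symmetrically, two members of $Q$ whose quadrants differ only in the third sign have type $A$.

It follows that if two adjacent quadrants are occupied, each holds one element and the other two are empty. As $|Q|\ge3$, the set $Q$ therefore lies in a pair of opposite quadrants. Within such a pair:

- Two distinct roots with types in $\{A,A'\}$ have inner product $\pm2\sigma$. So $Q$ contains at most one such root.
- Two roots with types in $\{B,B'\}$ in opposite quadrants have inner product $-2$. If they lie in the same quadrant, their sum is $(1,1,\pm\sqrt5,\pm\sqrt5)$, so together with $u,v$ they span a cone containing a root of type $C$. So $Q$ contains at most one such root.
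- A root of type $B$ or $B'$ has inner product $-2\sigma$ with the root of type $C$ in the opposite quadrant.

Hence $|Q|=3$, and $Q$ contains a root not of type $C$. Every such root has inner product $\varphi-\sigma^2=2\sigma$ with one of $P_\pm,P'_\pm$, which is therefore absent from $S$. So $|S|\le2+3+3=8$. This completes the proof of Theorem A. ∎

## 4. The extremal sets

We prove Theorem B using Malcev's classification of the abelian subsets $S\subset\Delta^+$ of size $a$ [M; PS, §2.2]. Outside $E_8$, such a set is the ideal of all positive roots involving a simple root $\alpha$. Here $\alpha$ is a middle node of $A_n$, a spin node of $D_n$, one of $\alpha_1,\alpha_6$ in $E_6$, or $\alpha_7$ in $E_7$. In $E_8$, the set $S$ is $W$-conjugate to the ideal of roots with $\alpha_2$-coefficient at least $2$.

In rank at least $5$ this implies:

$(*)$ *For each $\gamma\in\Delta^+\setminus S$ there are at least three $\beta\in S$ with $\gamma+\beta\in\Delta$.*

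Indeed, for $A_n,D_n,E_6,E_7$ the number of such $\beta$ is at least $\lfloor(n+1)/2\rfloor$, $n-2$, $4$, $6$ respectively [P, Example 4.2]. For $E_8$, in the coordinates of §6, the ideal consists of all $\varepsilon_i-\varepsilon_9$ and all $[ij]$. The remaining roots are $\varepsilon_i-\varepsilon_j$, $ijk$, $-ijk$, $-[ij]$ and $\varepsilon_9-\varepsilon_i$, and for them the numbers are $7,3,13,18,28$.

Apply Lemma 2.1 to $F=\{w_1,\dots,w_a\}$. The set $S=\{\beta_1,\dots,\beta_a\}$ is abelian, so it satisfies $(*)$. Put
$$Z_i=\{\gamma\in\Delta^+: v_l\gamma>0\text{ for all }l\ne i\}.$$
If $\gamma\in Z_i$, $j\ne i$ and $\gamma+\beta_j$ is a root, then $\gamma+\beta_j\in Z_i$. For $l\ne i,j$ the required inequality is clear from (1). For $l=j$, the root $v_j(\gamma+\beta_j)$ is a positive root minus a simple root, hence positive.

Suppose that $Z_i\ne\{\beta_i\}$, and choose $\gamma\in Z_i\setminus\{\beta_i\}$ of maximal height. Then $\gamma\notin S$. By $(*)$ there is $j\ne i$ such that $\gamma+\beta_j$ is a root other than $\beta_i$. This contradicts the choice of $\gamma$.

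So $Z_i=\{\beta_i\}$. The essential roots in $N(w_i)$ form a nonempty subset of $Z_i$, and therefore $\mathrm{Ess}(F)=S$.

Outside $E_8$, Lemma 2.2 now shows that the maximum MICS with essential set $S$ are exactly the families $(w_\gamma)_{\gamma\in S}$ with $N(w_\gamma)\cap S=\{\gamma\}$. Let $W_L$ be generated by the simple reflections other than $s_\alpha$. It acts transitively on $S$. The elements with exactly one inversion in $S$ are the $s_\alpha u$ with $u\in W_L$, and that inversion is $u^{-1}\alpha$. So each $S$ contributes $(|W_L|/a)^a$ families, which gives the stated numbers. ∎

## 5. The flag variety

**Lemma 5.1.** *Let $\mathfrak h_1,\dots,\mathfrak h_m$ be subalgebras of a finite-dimensional nilpotent Lie algebra $\mathfrak l$. Suppose that $\bigcap_i\mathfrak h_i=0$ and that $\bigcap_{j\ne i}\mathfrak h_j\ne0$ for every $i$. Then $\mathfrak l$ has an abelian subalgebra of dimension $m$.*

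*Proof.* Choose subalgebras $\mathfrak k_i\supset\mathfrak h_i$ with zero intersection and largest total dimension. Each $\mathfrak k_i$ is proper, since the others have nonzero intersection. By nilpotency, its normalizer is strictly larger than $\mathfrak k_i$. By maximality, this normalizer contains a nonzero element $x_i\in\bigcap_{j\ne i}\mathfrak k_j$.

We have $x_i\notin\mathfrak k_i$, while $x_j\in\mathfrak k_i$ for $j\ne i$. So the $x_i$ are linearly independent. For $i\ne j$, the bracket $[x_i,x_j]$ lies in every $\mathfrak k_l$ with $l\ne i,j$. It lies in $\mathfrak k_i$ because $x_i$ normalizes $\mathfrak k_i$ and $x_j\in\mathfrak k_i$. Likewise it lies in $\mathfrak k_j$. Hence it is zero. ∎

### Proof of Theorem C(1)

Lemma 5.1, applied to the subalgebras $\mathfrak n\cap\mathfrak n_i$ of $\mathfrak n$, gives the upper bound.

Let $\mathfrak a$ be a maximal abelian ideal. The root $\theta$ is long in every type, so (2) provides a nilradical $\mathfrak n'=t_\theta^{-1}\mathfrak n$ with
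$$\mathfrak a=(\mathfrak a\cap\mathfrak n')\oplus\mathbb Ce_\theta .$$
Write $\mathfrak a\cap\mathfrak n'=\ker\xi$ with $\xi\in\mathfrak a^*$. Let $U=\exp(\operatorname{ad}\mathfrak n)$, and consider the Schubert cell formed by the Borel subalgebras with nilradicals $u\mathfrak n'$, $u\in U$.

For $Y\subset U$ put $\mathfrak k=\mathfrak n\cap\bigcap_{u\in Y}u\mathfrak n'$. We claim that
$$\mathfrak k=0\iff\{u\xi:u\in Y\}\text{ spans }\mathfrak a^*.$$
The right side says that $\mathfrak k\cap\mathfrak a=0$, so one direction is clear. For the other, note that $\mathfrak a$ normalizes $\mathfrak n\cap\mathfrak n'$, because $e_\theta$ is central in $\mathfrak n$. Being $U$-stable, $\mathfrak a$ normalizes each $\mathfrak n\cap u\mathfrak n'$. Thus $[\mathfrak a,\mathfrak k]\subset\mathfrak k\cap\mathfrak a$. If this intersection is zero, then $\mathfrak k$ centralizes $\mathfrak a$. So $\mathfrak k\subset\mathfrak a$, and $\mathfrak k=0$.

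The whole orbit $U\xi$ spans $\mathfrak a^*$. Indeed, its common kernel is $U$-stable and does not contain $e_\theta$, whereas every nonzero $U$-stable subspace of $\mathfrak g$ contains $e_\theta$. Hence minimal complete families exist in this cell, and they are the families whose forms $u\xi$ make up a basis of $\mathfrak a^*$. Each has $\dim\mathfrak a$ members. ∎

To dispense with the fixed Borel subalgebra we use the nerve argument familiar from topological Helly theorems (cf. [F]). For the standard facts on spherical buildings, see [S].

**Lemma 5.2.** *Let $x_1,\dots,x_k$ be nilpotent elements of a semisimple Lie algebra of rank $r$, with $k\ge r+2$. If any $k-1$ of them lie in a common Borel subalgebra, then all of them do.*

*Proof.* We use induction on $r$. We may assume that all $x_i$ are nonzero, so $r\ge1$. In the Tits building, which has dimension $r-1$, let $X_i$ be the subcomplex of proper parabolic subalgebras containing $x_i$. It is the fixed point set of $\exp(\mathbb C\operatorname{ad}x_i)$.

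Let $J$ be a nonempty proper subset of $\{1,\dots,k\}$. By hypothesis, $X_J=\bigcap_{i\in J}X_i$ contains a chamber $c$. It contains no chamber opposite to $c$, because opposite Borel subalgebras share no nonzero nilpotent element. So an interior point of $c$ has no antipode in $X_J$. It is therefore joined to each point of $X_J$ by a unique geodesic, which varies continuously and, by uniqueness, lies in the fixed point set $X_J$. Thus $X_J$ is contractible.

If $\bigcap_iX_i$ were empty, the nerve theorem would make $\bigcup_iX_i$ homotopy equivalent to a sphere of dimension $k-2>r-1$. This is impossible. So all $x_i$ lie in a proper parabolic subalgebra $\mathfrak p$. Their images in $\mathfrak p/\operatorname{rad}\mathfrak p$ satisfy the hypothesis in smaller rank, so they lie in a Borel subalgebra. Its preimage in $\mathfrak p$ is the required Borel subalgebra. ∎

### Proof of Theorem C(2)

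The nilpotent elements of a Borel subalgebra form its nilradical. By finite dimensionality, a family of nilradicals with zero intersection has a finite minimal subfamily $\mathfrak n_1,\dots,\mathfrak n_k$ with zero intersection. We must show that $k\le a$.

Malcev's table gives $a\ge r+1$, so we may assume $k\ge r+2$. Choose $0\ne x_i\in\bigcap_{j\ne i}\mathfrak n_j$. By Lemma 5.2, all $x_i$ lie in the nilradical $\mathfrak n_0$ of some Borel subalgebra. Lemma 5.1, applied to the $\mathfrak n_0\cap\mathfrak n_i$, gives $k\le a$.

For optimality, take a minimal complete family of size $a$ and adjoin $\mathfrak b$. Any subfamily without a common nonzero nilpotent element must contain all $a$ original members. ∎

### Proof of Theorem C(3)

Suppose that a family of Borel subalgebras has zero intersection. By (2), at most $a$ of its members have an intersection without nonzero nilpotent elements. This intersection embeds in the quotient of a Borel subalgebra by its nilradical, so it has dimension at most $r$. At most $r$ further members reduce it to zero.

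Now let $\mathfrak g$ be simply laced, and let $I$ be an abelian ideal of size $a$. Put $\mathfrak b_\gamma=t_\gamma^{-1}\mathfrak b$ for $\gamma\in I$. Every positive root outside $I$ is a difference of two roots of $I$, so $I$ contains a basis $\gamma_1,\dots,\gamma_r$ of $\mathfrak t^*$. Let $h_1,\dots,h_r$ be the dual basis, and put $g_j=\exp(\operatorname{ad}e_{\gamma_j})$. Then $g_j$ fixes every $e_\gamma$ with $\gamma\in I$, and $g_jh_l=h_l-\delta_{jl}e_{\gamma_j}$.

Consider the family consisting of $\mathfrak b$, the $\mathfrak b_\gamma$, and the $g_j\mathfrak b_{\gamma_j}$. Lemma 2.2 gives $\mathfrak b\cap\bigcap\mathfrak b_\gamma=\mathfrak t$, and $\mathfrak t\cap g_j\mathfrak b_{\gamma_j}=\ker\gamma_j$. So the family has zero intersection. None of the $a+r$ members other than $\mathfrak b$ can be omitted:

- $h_j$ lies in every member except $g_j\mathfrak b_{\gamma_j}$.
- $g_jh_j$ lies in every member except $\mathfrak b_{\gamma_j}$.
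- For $\gamma\in I\setminus\{\gamma_1,\dots,\gamma_r\}$, the vector $e_\gamma$ lies in every member except $\mathfrak b_\gamma$. ∎

## 6. Panyushev's conjectures

Let $\Delta$ have type $D$ or $E$, with roots of squared length $2$ and the usual order $\succcurlyeq$. We use the following facts from [P, §§1, 2, 4].

- For positive roots $\gamma\succcurlyeq\mu$, the shortest element $w_{\gamma,\mu}$ sending $\gamma$ to $\mu$ is the product of the simple reflections along any saturated chain from $\gamma$ down to $\mu$.
- The element $u_\gamma=w_{\theta,\gamma}^{-1}$ has $N(u_\gamma)=\{x\in\Delta^+:(x,\gamma)=-1\}$. In particular, it maps the positive roots orthogonal to $\gamma$ onto those orthogonal to $\theta$.
- The maximal abelian ideals $I=I(\alpha)$ are indexed by the simple roots, and $I\cap\mathcal H=\mathcal H\setminus N(w_{\theta,\alpha})$. Every $\gamma\in I$ satisfies $\gamma\succcurlyeq\alpha$.
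- The MICS $F_\alpha$ consists of the elements $s_\alpha w_{\gamma,\alpha}$, $\gamma\in I$. Their inversion sets are $N(w_{\gamma,\alpha})\cup\{\gamma\}$, and $N(w_{\gamma,\alpha})\cap I=\emptyset$. So $I\subset\mathrm{Ess}(F_\alpha)$.
- If $\alpha$ has coefficient $1$ in $\theta$, then $\mathrm{Ess}(F_\alpha)=I$. If $\alpha=\hat\alpha$, then $\mathrm{Ess}(F_\alpha)=\mathcal H$ and the defect is $h-2$.

We treat the remaining $\alpha$. For $\mu\in\Delta^+\setminus I$ put $\Gamma(\mu)=\{\gamma\in I:w_{\gamma,\alpha}\mu<0\}$. This set is nonempty, and $\mu$ is essential exactly when it has one element.

**Lemma 6.1.**

(a) *$\Gamma(\mu)=\{\gamma\in I:(\gamma,\mu)=1,\ u_\gamma\mu\notin I\}$.*

(b) *If $\gamma\in\Gamma(\mu)$, $x\in\Delta^+$, $(x,\mu)=0$ and $\gamma+x$ is a root, then $\gamma+x\in\Gamma(\mu)$.*

*Proof.* (a) The description by chains shows that every inversion of $w_{\gamma,\alpha}$ has inner product $1$ with $\gamma$. If $(\gamma,\mu)=1$, then $u_\gamma\mu\in\mathcal H$. So $w_{\gamma,\alpha}\mu=w_{\theta,\alpha}u_\gamma\mu$ is negative exactly when $u_\gamma\mu\notin I$.

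(b) Put $\gamma'=\gamma+x\in I$ and $y=u_\gamma s_xu_{\gamma'}^{-1}$. Then $y$ fixes $\theta$ and sends $\lambda=u_{\gamma'}\mu$ to $u_\gamma\mu$. Every inversion of $y$ is orthogonal to $\theta$. It therefore has the form $u_{\gamma'}\eta$, with $\eta>0$, $(\eta,\gamma')=0$ and $s_x\eta<0$. These conditions force $(\eta,x)=1$ and $(\eta,\gamma)=-1$.

The root $\gamma-\mu$ is positive, because $\gamma\in I$ and $\mu\notin I$. Hence $(\eta,\mu)=-1-(\eta,\gamma-\mu)\le0$. So $\lambda$ has nonpositive inner product with every inversion of $y$. Applying a reduced word for $y$ one letter at a time gives $y\lambda\succcurlyeq\lambda$. Since $y\lambda\notin I$, we get $\lambda\notin I$, and (a) applies. ∎

### Type $D_n$

Let $\alpha=\alpha_k$ with $3\le k\le n-2$, and put $q=k+1$. In standard coordinates,
$$I=\{\varepsilon_i+\varepsilon_l:i<l\le q\}\cup\{\varepsilon_1\pm\varepsilon_j:j>q\}.$$
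If $\mu=\gamma-\nu$ with $\gamma,\nu\in I$, then $\gamma\in\Gamma(\mu)$. The roots $\varepsilon_i-\varepsilon_j$ with $i<j\le q$, and the roots $\varepsilon_i\pm\varepsilon_j$ with $q<i<j$, have at least two such expressions. So they are not essential.

It remains to consider $\mu=\varepsilon_i\pm\varepsilon_j$ with $2\le i\le q<j$. For $\gamma=\varepsilon_b+\varepsilon_c$ with $b<c\le q$, the element $w_{\gamma,\alpha}$ sends $\varepsilon_b\mapsto\varepsilon_k$ and $\varepsilon_c\mapsto-\varepsilon_q$, and fixes $\varepsilon_j$ up to sign. So such a $\gamma$ lies in $\Gamma(\mu)$ exactly when $c=i$. This gives $i-1$ elements of $\Gamma(\mu)$.

For $i=2$, the only other candidate is $\gamma=\mu+\alpha_1$. A chain from $\gamma$ to $\alpha$ can begin by subtracting $\alpha_1$. Hence $w_{\gamma,\alpha}\alpha_1<0$, and so $w_{\gamma,\alpha}\mu>0$. Therefore
$$\mathrm{Ess}(F_\alpha)\setminus I=\{\varepsilon_2\pm\varepsilon_j:j>q\}.$$
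This is a subset of $\mathcal H$ of size $2(n-k-1)$.

### Type $E$

Here $\hat\alpha$ has a unique neighbour $\beta$. The two highest elements of $\mathcal H\setminus\{\theta\}$ are $\theta-\hat\alpha$ and $\theta-\hat\alpha-\beta$. Every other element can be raised to the latter by successively adding simple roots orthogonal to $\theta$.

Transport this by $u_\mu^{-1}$. It shows that the set $\{\gamma:(\gamma,\mu)=1\}$ has a unique second highest element $\gamma_\mu$. By Lemma 6.1(b), $|\Gamma(\mu)|\ge2$ if and only if $\gamma_\mu\in\Gamma(\mu)$. Putting $p(\mu)=u_{\gamma_\mu}\mu$, we obtain:
$$\text{if }\gamma_\mu\in I,\text{ then }\mu\text{ is essential}\iff p(\mu)\in I.\tag{4}$$

**Coordinates.** An increasing string, or a set, of indices denotes the sum of the corresponding $\varepsilon_i$.

- **$E_8$.** Work in $\mathbb R^9$ modulo $\sum\varepsilon_i$. The positive roots are $\varepsilon_i-\varepsilon_j$ for $i<j\le9$, together with $ijk$ and $[ij]=-(\varepsilon_i+\varepsilon_j+\varepsilon_9)$ for indices at most $8$. The roots $\varepsilon_i-\varepsilon_{i+1}$, $i\le7$, are $\alpha_8,\alpha_7,\alpha_6,\alpha_5,\alpha_4,\alpha_3,\alpha_1$. Also $\alpha_2=678$ and $\theta=\varepsilon_1-\varepsilon_9$.
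- **$E_7$.** Work in $\mathbb R^8$ modulo $\sum\varepsilon_i$. The positive roots are $\varepsilon_i-\varepsilon_j$ for $i<j\le8$, and $ijkl$ for indices at most $7$. The roots $\varepsilon_i-\varepsilon_{i+1}$, $i\le6$, are $\alpha_1,\alpha_3,\dots,\alpha_7$. Also $\alpha_2=4567$ and $\theta=\varepsilon_1-\varepsilon_8$.
- **$E_6$.** Use the $E_8$ model with indices at most $6$. The positive roots are $\varepsilon_i-\varepsilon_j$ for $i<j$, the triples $ijk$, and $\theta=123456$. The roots $\varepsilon_i-\varepsilon_{i+1}$ are $\alpha_1,\alpha_3,\dots,\alpha_6$, and $\alpha_2=456$.

**The ideals.**

- **$E_8$.** The ideal consists of all $\varepsilon_i-\varepsilon_9$, a set $T$ of triples, and all $[ij]$ such that $\{i,j\}$ lies in no member of $T$. For $\alpha_1$, $T$ is empty. For $\alpha_2$, it consists of all triples in $\{1,2,3,4\}$. For $\alpha_m$ with $m\ge3$, it is $\{12k:3\le k\le m\}$.
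- **$E_7$, $\alpha\neq\alpha_7$.** The ideal consists of all $\varepsilon_i-\varepsilon_8$, the roots $ijk7$ with $ijk$ in a set $T$, and all quadruples in $\{1,\dots,6\}$ meeting each member of $T$ at least twice. For $\alpha_2$, $T$ consists of all triples in $\{1,2,3,4\}$. For $\alpha_6,\alpha_5,\alpha_4,\alpha_3,\alpha_1$, it is $\{12k:3\le k\le m\}$ with $m=2,3,4,5,6$ respectively.
- **$E_6$.** Both $I(\alpha_4)$ and $I(\alpha_5)$ contain $\theta$, $\varepsilon_1-\varepsilon_6$ and $123,124,125,126,134,135,145,234,235$. The remaining root of $I(\alpha_4)$ is $136$. The remaining roots of $I(\alpha_5)$ are $245$ and $\varepsilon_2-\varepsilon_6$. The case $\alpha_3$ is symmetric to $\alpha_5$.

These sets are maximal abelian ideals by inspection. To confirm the labels, note that for adjacent $\alpha,\alpha'$ we have $w_{\theta,\alpha}=s_{\alpha'}w_{\theta,\alpha+\alpha'}$. So $I(\alpha)\cap\mathcal H$ and $I(\alpha')\cap\mathcal H$ differ by exchanging one root. Also, if $\alpha$ has coefficient $1$ in $\theta$, then $I(\alpha)$ consists of the positive roots involving $\alpha$. These two rules force the labels above.

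**Computing $p(\mu)$.** The description by chains gives $u_\gamma$ explicitly. For $\gamma=\varepsilon_j-\varepsilon_9$ in $E_8$, or $\gamma=\varepsilon_j-\varepsilon_8$ in $E_7$, it is the cycle $1\mapsto2\mapsto\cdots\mapsto j\mapsto1$.

Suppose instead that the $\alpha_2$-coefficient of $\gamma$ is one less than that of $\theta$. First apply the permutation that sends $\gamma$ to $[78]$, $1234$ or $123$ (in $E_8$, $E_7$, $E_6$) and is increasing on the indices of $\gamma$ and on their complement. Then apply $s_{\alpha_2}$, which gives $\varepsilon_6-\varepsilon_9$, $\varepsilon_4-\varepsilon_8$ or $\theta$. In the first two cases finish with the cycle.

The resulting table covers every positive root outside the ideals under consideration.

| Type | $\mu$ | $\gamma_\mu$ | $p(\mu)$ |
|---|---|---|---|
| $E_8$ | $ijk$ | $\varepsilon_j-\varepsilon_9$ | $\{1,i+1,k\}$ |
| | $[ij]$ | $\varepsilon_b-\varepsilon_9$, with $b$ the second smallest index outside $\{i,j\}$ | add $1$ to those of $i,j$ that are less than $b$ |
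| | $\varepsilon_i-\varepsilon_j$, $j\le8$ | $[jl]$, with $l\le 8$ the largest index outside $\{i,j\}$ | $\{1,i+1,l\}$ if $i\le5$; otherwise $\varepsilon_1-\varepsilon_j$ |
| $E_7$ | $ijkl$ | $\varepsilon_j-\varepsilon_8$ | $\{1,i+1,k,l\}$ |
| | $\varepsilon_i-\varepsilon_j$, $j\le7$ | $i$ and the three smallest indices outside $\{i,j\}$ | $\{1,i+1,5,6,7\}\setminus\{\max(j,5)\}$ if $i\le3$; otherwise $\varepsilon_1-\varepsilon_j$ |
| $E_6$ | $1j6$, $j\ge3$ | $12j$ | $136$ |
| | $ij6$, $i\ge2$ | $1ij$ | $236$ |
| | $i45$, $i=2,3$ | $1i4$ | $235$ |
| | $\varepsilon_i-\varepsilon_j$ | $i$ and the first and third indices outside $\{i,j\}$ | $145,245,245,345,345$ for $j=6$ and $i=1,\dots,5$; a triple containing $46$ or $56$ if $j\le5$ |

In all cases under consideration $\gamma_\mu\in I$. So (4) gives the following lists. A star marks the roots orthogonal to $\theta$.

| Type | $\alpha$ | $\mathrm{Ess}(F_\alpha)\setminus I(\alpha)$ |
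|---|---|---|
| $E_6$ | $\alpha_4$ | $146,\ 156,\ 245,\ 345$ |
| | $\alpha_5$ | $345,\ (\varepsilon_3-\varepsilon_6)^*$ |
| $E_7$ | $\alpha_2$ | none |
| | $\alpha_3$ | $1346,\ 1356,\ 1456,\ 1347,\ 1357,\ 1457,\ \varepsilon_1-\varepsilon_6,\ \varepsilon_1-\varepsilon_7$ |
| | $\alpha_4$ | $1356,\ 1456,\ 1347,\ \varepsilon_1-\varepsilon_7$ |
| | $\alpha_5$ | $1456,\ \varepsilon_1-\varepsilon_7,\ 2456^*,\ (\varepsilon_2-\varepsilon_7)^*$ |
| | $\alpha_6$ | $\varepsilon_1-\varepsilon_7,\ (\varepsilon_2-\varepsilon_7)^*,\ (\varepsilon_3-\varepsilon_7)^*$ |
| $E_8$ | $\alpha_1,\alpha_2$ | none |
| | $\alpha_m$, $3\le m\le7$ | $1jk$ for $3\le j<k\le m$; $[2k]$ for $3\le k\le m$; also $[13]^*$ if $m=3$, and $\varepsilon_1-\varepsilon_8$ if $m=7$ |

Counting the entries gives the defects in Theorem D. The starred roots, together with the symmetric case $(E_6,\alpha_3)$, give exactly the failures of Conjecture 5.1. ∎

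*Remark.* Example 5.3 of [P] reports the same $E_6$ defects, but states that Conjecture 5.1 holds there. We therefore check the counterexample directly. Take $\alpha=\alpha_5$ and $\mu=\varepsilon_3-\varepsilon_6=\alpha_4+\alpha_5+\alpha_6$. The roots $\gamma\in I$ with $(\gamma,\mu)=1$ are
$$123;\qquad 134,\ 135,\ 234,\ 235;\qquad \varepsilon_1-\varepsilon_6,\ \varepsilon_2-\varepsilon_6 .$$
For these three groups, $w_{\gamma,\alpha}\mu$ equals $\varepsilon_6-\varepsilon_5$, $\varepsilon_3-\varepsilon_5$ and $\varepsilon_2-\varepsilon_5$ respectively. Only the first is negative. So $\mu$ is essential, although it lies in neither $I$ nor $\mathcal H$.
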